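# A short proof of the Dong–Krylov theorem on cut-off fully nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Krylov proved that $\partial_t v+\max(H[v],P[v]-K)=0$ has a solution with bounded first derivatives and locally bounded second spatial derivatives. Here $H$ is uniformly elliptic, measurable in $(t,x)$, and not assumed convex. We give a short proof of their full theorem that works directly with the given equation. Existence follows by minimizing $\int v$ over Sobolev supersolutions. The derivative bounds follow by comparing $v$ with its resolvent averages $(1\pm h\partial_t)^{-1}v$ and $(1-h^2\Delta)^{-1}v$.

## 1. The theorem, earlier work, and what is new

Let $\Omega\subset\mathbb R^d$ be a bounded open set with $C^2$ boundary. Put $Q=(0,T)\times\Omega$ and $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. The parabolic boundary $\partial'$ of a cylinder consists of its lateral boundary and its terminal face. For $z_0=(t_0,x_0)$ write $C_r(z_0)=(t_0,t_0+r^2)\times B_r(x_0)$. Relations involving derivatives are understood almost everywhere.

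Let $\mathsf u=(\mathsf u_0',\dots,\mathsf u_d',\mathsf u'')$, where $\mathsf u''$ is a symmetric $d\times d$ matrix with eigenvalues $\lambda_k$. For $\varepsilon\in(0,1]$, let $A_\varepsilon$ be the set of triples $(a,b,c)$ with $a$ symmetric and
$$\varepsilon I\le a\le\varepsilon^{-1}I,\qquad |b_i|\le\varepsilon^{-1},\qquad 0\le c\le\varepsilon^{-1}.$$
The corresponding Pucci operator is
$$
\begin{aligned}
M_\varepsilon(\mathsf u)&=\max_{A_\varepsilon}\,(a_{ij}\mathsf u''_{ij}+b_i\mathsf u_i'-c\,\mathsf u_0')\\
&=\sum_k\big(\varepsilon^{-1}(\lambda_k)_+-\varepsilon(\lambda_k)_-\big)+\varepsilon^{-1}\sum_{i\ge1}|\mathsf u_i'|+\varepsilon^{-1}(\mathsf u_0')_-.
\end{aligned}\tag{1}
$$

Fix $\delta\in(0,1]$. We assume that $H(\mathsf u,t,x)$ is measurable in $(t,x)$ and that
$$H(\mathsf u,t,x)-H(\mathsf w,t,x)\le M_\delta(\mathsf u-\mathsf w),\qquad \bar H:=\sup|H(0,t,x)|<\infty.\tag{2}$$
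This is Assumption 1.1 of [DK]. Indeed, the first condition says that $H$ is Lipschitz in $\mathsf u$ and that its linearizations have coefficients in $A_\delta$. We write $H[v]=H(v,Dv,D^2v,t,x)$, and similarly for other operators.

Call $P(\mathsf u)$ *admissible* if it is convex, positively homogeneous of degree one, and, for some $\hat\delta\in(0,\delta/2]$,
$$M_{\delta/2}(\mathsf u)-(\mathsf u_0')_+\le P(\mathsf u)\le M_{\hat\delta}(\mathsf u).\tag{3}$$
By subadditivity, such a $P$ satisfies (2) with $\hat\delta$ in place of $\delta$.

**Theorem.** *Assume (2). Let $P$ be admissible, $K\ge0$, and $g\in C^{1,2}(\bar Q)$. Then the problem*
$$\partial_tv+\max(H[v],P[v]-K)=0\ \text{ in }Q,\qquad v=g\ \text{ on }\partial'Q\tag{4}$$
*has a unique solution that is Lipschitz in $(t,x)$ on $\bar Q$ and belongs to $W^{1,2}_{\infty,\mathrm{loc}}(Q)$. For every $p\in(d+1,\infty)$,*
$$|v|+|Dv|+\rho|D^2v|+|\partial_tv|\le N\big(\bar H+K+\|g\|_{C^{1,2}(Q)}\big),\tag{5}$$
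$$\|v\|_{W^{1,2}_p(Q)}\le N_p\big(\bar H+K+\|g\|_{W^{1,2}_p(Q)}\big),\tag{6}$$
$$\|v\|_{C^{\alpha/2,\alpha}(Q)}\le N\big(\|H[0]\|_{L_{d+1}(Q)}+\|g\|_{C^{\alpha/2,\alpha}(Q)}\big).\tag{7}$$
*Here $\alpha=\alpha(d,\hat\delta)\in(0,1)$ and $N=N(\Omega,\delta,\hat\delta)$. The constant $N_p$ depends in addition on $T$ and $p$.*

Taking $P=M_{\delta/2}$ and $\hat\delta=\delta/2$ gives Theorem 1.1 of [DK], including the independence of $N$ from $T$.

The particular $P$ built in [DK] is also admissible. It is a maximum of linear forms with coefficients in some $A_{\hat\delta}$, where $\hat\delta=\hat\delta(d,\delta)$. Its pairs $(a,b)$ include those of $A_{\delta/2}$, and $c$ ranges independently over an interval containing $[1,2/\delta]$. The term $(\mathsf u_0')_+$ appears in (3) only to cover this choice.

### Earlier work

The theorem is due to Dong and Krylov [DK], following Krylov's elliptic result [K2]. Krylov [K3] then treated cut-offs depending only on $D^2v$, with weaker assumptions on the lower-order terms. All three papers use finite differences, and I know of no proof of the full statement that avoids them.

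The proof in [DK] makes three preliminary reductions of $H$ and represents the result through pure second derivatives along lattice directions. It then proves a maximum principle and a Bernstein estimate for a semidiscrete equation on noncylindrical sets, and shows that the scheme converges.

Parts of the conclusion are known in other settings. Krylov [K4] obtained $W^{1,2}_p$ solvability, $p>d+2$, for general convex cut-offs. Figalli and Shahgholian [FS] proved interior $W^{1,2}_\infty$ bounds for a given strong solution that satisfies a convex equation wherever its derivatives are large; see also [IM]. Their argument uses a BMO-type estimate and a dyadic decay of measures. It does not address existence or the bound on $\partial_tv$ up to the boundary.

### What is new

The contribution is the proof. It uses no discretization, no Bernstein estimate, no viscosity solutions, and no modification or special representation of $H$. It also gives (5) for every admissible $P$, including Pucci's operator.

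The main idea is as follows. The function $u=(1-h^2\Delta)^{-1}v$ is an average of translates of $v$, so it inherits the convex inequality $\partial_tu+P[u]\le K$. It also satisfies
$$w:=\frac{v-u}{h^2}=-\Delta u.$$
Wherever $w$ is large, the Hessian of $u$ is therefore large, and $u$ is a supersolution of the *whole* equation (4). So $w$ is a subsolution of a linear equation wherever it is large, and a maximum principle bounds it. The same argument bounds $\partial_tv$.

For convex or concave equations, comparing a solution with its averages and applying the local maximum principle is an idea from Caffarelli and Cabré [CC, Chapter 6]. Choosing the resolvent as the average is what makes it work here. The existence argument combines Perron's idea with a bounded penalization of Lewy–Stampacchia type.

We quote three standard results, all about linear or convex equations. The proof of the full theorem in [DK] relies on all three as well. There the convex solvability theorem is needed only for (6), whereas here it also drives the existence proof.

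## 2. Preliminaries

Set
$$\mathcal Fu=\partial_tu+\max(H[u],P[u]-K),\qquad \mathcal Pu=\partial_tu+P[u],\qquad \mathcal Mu=\partial_tu+M_{\hat\delta}[u].$$
The operators $\mathcal P$ and $\mathcal M$ are subadditive and positively homogeneous. We have $\mathcal Pu\le\mathcal Fu+K$, $|\mathcal F0|\le|H[0]|$, and
$$\mathcal Fu-\mathcal Fw\le\mathcal M(u-w),\qquad \mathcal Pu-\mathcal Pw\le\mathcal M(u-w).\tag{8}$$
Both $H[u]-\bar H$ and $\Delta u$ are at most $M_\delta[u]$. Hence (1) and (3) give, with $\kappa=\delta/2$,
$$\max(H[u]-\bar H,\ \Delta u)+\kappa(|Du|+|D^2u|)\le P[u]+u_+.\tag{9}$$
On $\{u>0\}$ the maximum in (1) is attained with $c=0$. On that set, therefore,
$$\mathcal Mu=Lu,\qquad L=\partial_t+a_{ij}D_{ij}+b_iD_i,\tag{10}$$
with measurable coefficients $(a,b,0)\in A_{\hat\delta}$. Also, subtracting a nonnegative constant from $u$ does not decrease $\mathcal Mu$.

These are the three quoted results.

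**(ABP) The parabolic Aleksandrov estimate** ([K1, §3.3], [L, Chapter VII]). Let $\Pi$ be a cylinder of height at most $R^2$ whose base has diameter at most $R$, where $R\le R_0$. Suppose $u\in W^{1,2}_{d+1,\mathrm{loc}}(\Pi)\cap C(\bar\Pi)$, $u\le0$ on $\partial'\Pi$, and $\mathcal Mu\ge-f$ on $\{u>0\}$. Then
$$u\le N(d,\hat\delta,R_0)\,R^{d/(d+1)}\|f\|_{L_{d+1}(\Pi)}.$$
We call the case $f=0$ the *maximum principle*.

**(DKL) Solvability of the convex equation** ([DKL, Theorem 1.1 in the arXiv numbering]). Let $p>d+1$ and $\gamma\in W^{1,2}_p(Q)$. Let $f(s,t,x)$ be measurable in $(t,x)$, nondecreasing and uniformly Lipschitz in $s$, with $|f|\le\bar f\in L_p(Q)$. Then the problem $\mathcal Pu=f(u,t,x)$ in $Q$, $u=\gamma$ on $\partial'Q$, has a unique solution in $W^{1,2}_p(Q)$, and
$$\|u\|_{W^{1,2}_p(Q)}\le N_p\big(\|\bar f\|_{L_p(Q)}+\|\gamma\|_{W^{1,2}_p(Q)}\big).$$
The same holds for $\mathcal M$.

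This is the case of the cited theorem with the constant-coefficient principal part $P(0,\mathsf u'')$. The constant $N_p$ does not depend on the Lipschitz constant of $f$, since one can reapply the theorem with the frozen right side $f(u(t,x),t,x)$.

**(KS) The Krylov–Safonov estimate** ([K1, Chapter 4], [L, Chapter VII]), used only for (7). There is $\alpha=\alpha(d,\hat\delta)\in(0,1/2]$ with the following property. If $u\in W^{1,2}_{d+1}(C_R)$, $R\le R_0$, and $\mathcal M(\pm u)\ge-f$, then for $z,z'\in\bar C_{R/2}$,
$$|u(z)-u(z')|\le N(d,\hat\delta,R_0)\Big(\frac{|z-z'|}{R}\Big)^\alpha\Big(\sup_{C_R}|u|+R^{d/(d+1)}\|f\|_{L_{d+1}(C_R)}\Big).$$
Here $|(t,x)|=\max(|t|^{1/2},|x|)$.

By (8) and the maximum principle, (4) has at most one solution in $W^{1,2}_{d+1,\mathrm{loc}}(Q)\cap C(\bar Q)$. This proves uniqueness.

## 3. Existence and the Sobolev estimate

Fix $p>d+1$ and put $W=W^{1,2}_p(Q)$. Every bounded sequence in $W$ has a subsequence converging uniformly on $\bar Q$ to an element of $W$ that obeys the same bound.

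The first lemma is a standard stability fact (compare [K1, §3.5]).

**Lemma 1.** *Let $u_n,u\in W$ and $u_n\to u$ uniformly. If $\mathcal Fu_n\le0$ in an open set $U\subset Q$, then $\mathcal Fu\le0$ in $U$.*

*Proof.* Otherwise $f=\mathcal Fu$ has an $L_{d+1}$-Lebesgue point $z_0\in U$ with $f(z_0)>0$. On a small cylinder $C_r=C_r(z_0)\subset U$ put
$$q=\varepsilon(t-t_0+|x-x_0|^2-r^2).$$
Choose $\varepsilon>0$, independent of $r\le1$, so that $\mathcal Mq\le f(z_0)$. Then $q\ge0$ on $\partial'C_r$, and (8) gives $\mathcal M(u-u_n-q)\ge f-f(z_0)$. Apply (ABP) to $u-u_n-q-\sup|u-u_n|$, evaluate at $z_0$, and let $n\to\infty$. We get
$$\varepsilon r^2\le Nr^{d/(d+1)}\|f-f(z_0)\|_{L_{d+1}(C_r)}=o(r^2)\quad\text{as }r\to0,$$
a contradiction. ∎

Use (DKL) to solve $\mathcal M\psi_0=-\bar H$ with $\psi_0=g$ on $\partial'Q$, and define
$$\mathcal S=\{\psi\in W:\ \mathcal F\psi\le0,\quad \psi\le\psi_0,\quad \psi=g\text{ on }\partial'Q\}.$$
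By (8), $\psi_0\in\mathcal S$. Put $f_0=\bar H+(\psi_0)_+$, a bounded function. By (9),
$$\mathcal Fu\le\mathcal Pu+f_0\quad\text{whenever }u\le\psi_0.\tag{11}$$

**Lemma 2.** *For every $\psi\in\mathcal S$ there is $w\in\mathcal S$ with $w\le\psi$ and $\|w\|_W\le N_p(\bar H+K+\|g\|_W)$.*

*Proof.* Use (DKL) to solve
$$\mathcal Pw_n=\max\big(K-n(\psi-w_n)_+,\,-f_0\big),\qquad w_n=g\text{ on }\partial'Q.$$
The right side lies between $-f_0$ and $K$. The estimate in (DKL), applied to $\psi_0$ and then to $w_n$, shows that all $w_n$ obey the stated bound.

On $\{w_n>\psi\}$ we have $\mathcal M(w_n-\psi)\ge K-\mathcal P\psi\ge0$. Hence $w_n\le\psi$ by the maximum principle. Pass to a subsequence converging uniformly to some $w\in W$. Then $w\le\psi$, and it remains to show that $\mathcal Fw\le0$.

For each $\varepsilon>0$ and all large $n$, we have $\mathcal Pw_n=-f_0$ on the open set $\{w<\psi-\varepsilon\}$. By (11) and Lemma 1, $\mathcal Fw\le0$ there. Almost everywhere on $\{w=\psi\}$ the Sobolev derivatives of $w$ and $\psi$ agree, so $\mathcal Fw=\mathcal F\psi\le0$ there too. ∎

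Take a minimizing sequence for $\int_Q\psi$ over $\mathcal S$. By Lemma 2 we may assume that it obeys the bound (6). By Lemma 1, a subsequence converges uniformly to a minimizer $v\in\mathcal S$, which also obeys (6).

Now use (DKL) to solve
$$\mathcal M\phi=-\mathcal Fv\ge0,\qquad \phi=0\text{ on }\partial'Q.$$
The maximum principle gives $\phi\le0$, and (8) gives $\mathcal F(v+\phi)\le\mathcal Fv+\mathcal M\phi=0$. Thus $v+\phi\in\mathcal S$. Minimality forces $\phi=0$, and hence $\mathcal Fv=0$.

So (4) has a solution satisfying (6). By uniqueness, this solution does not depend on $p$.

## 4. The pointwise estimates

Let $E=\bar H+K+\|g\|_{C^{1,2}(Q)}$. If $E=0$, then $v=0$. Otherwise, divide $v,g,K$ by $E$ and replace $H$ by $E^{-1}H(E\mathsf u,t,x)$. This reduces (5) to the case $E=1$, which we assume in this section.

We know that $\mathcal Pv\le K$ and $v\in W^{1,2}_{2d+2}(Q)$. In particular, $Dv$ is bounded, by Sobolev embedding.

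The following observation is the only use of the equation beyond barriers and the inequality $\mathcal Pv\le K$.

**Lemma 3.** *There is $N_1=N_1(d,\delta,\hat\delta)$ such that, for any function $u$ of class $W^{1,2}_{d+1}$ on an open subset of $Q$, we have $\mathcal M(v-u)\ge0$ wherever*
$$\mathcal Pu\le K\quad\text{and}\quad|\partial_tu|+|\Delta u|>N_1(1+|u|).$$

*Proof.* By (8), it suffices to show that $\mathcal Fu\le0$ at such points. If $\mathcal Pu\le K$ but $\mathcal Fu>0$, then
$$-H[u]<\partial_tu\le K-P[u].$$
In particular $P[u]<H[u]+K$, so (9) gives $\kappa(|Du|+|D^2u|)\le1+|u|$. The displayed inequalities then give $|\partial_tu|\le N(1+|u|)$. For large $N_1$ this contradicts the second hypothesis. ∎

### 4.1. Barriers

Choose $r_0=r_0(\Omega)\le1$ such that, for every $x_0\in\partial\Omega$ and $r\le r_0$, there is an exterior ball $B_r(y)$ touching $\partial\Omega$ at $x_0$. Put $\beta_r(x)=e^{-\mu}-e^{-\mu|x-y|^2/r^2}$. For large $\mu=\mu(d,\hat\delta)$, differentiation gives
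$$0\le\beta_r\le N|x-x_0|/r,\qquad \mathcal M\beta_r\le-r^{-2}e^{-\mu|x-y|^2/r^2}\quad\text{in }\Omega.\tag{12}$$
Also $\mathcal M(T-t)=-1$.

By (8), $\mathcal M(\pm(v-g))\ge-|\mathcal Fg|\ge-N$. The maximum principle gives $|v-g|\le N(T-t)$, and $|v-g|\le N\beta_{r_0}$ for every $x_0\in\partial\Omega$. Therefore
$$|v-g|\le N\min(\rho,\,T-t),\qquad |v|\le N.\tag{13}$$

### 4.2. The time derivative

Let $\sigma=\pm1$, $0<h\le\hat\delta/2$, and $N_2=2\sup|P[g]|$. For each $x$, solve the ordinary differential equation
$$u+\sigma h\,\partial_tu=v\quad\text{on }[0,T],$$
with the following data at a time $\tau$:

- if $\sigma=1$, take $\tau=0$ and $u(0,x)=\sup|v|$;
- if $\sigma=-1$, take $\tau=T$ and $u(T,x)=g(T,x)-N_2h$.

In the first case, $\partial_tu\le0$ and $P[u]\le0$ at time $\tau$. In the second, $\partial_tu=-N_2$ and $P[u]\le P[g]+N_2h/\hat\delta\le N_2$ at time $\tau$. So in both cases
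$$\mathcal Pu\le0\quad\text{and}\quad u\ge v-N_2h\qquad\text{at }t=\tau.\tag{14}$$

Let $J$ be the interval between $\tau$ and $t$. Then
$$u(t,x)=e^{-|t-\tau|/h}u(\tau,x)+\int_Jh^{-1}e^{-|t-s|/h}v(s,x)\,ds.\tag{15}$$
The weights have total mass one, so $|u|\le N$. Differentiating the ordinary differential equation shows that (15) also holds with $\partial_t$, $D$, or $D^2$ applied to both $u$ and $v$. Jensen's inequality and (14) now give $\mathcal Pu\le K$ in $Q$.

Put
$$w=(v-u)/h=\sigma\,\partial_tu.$$
By Lemma 3, $\mathcal Mw\ge0$ on $\{w>\Lambda\}$ for a sufficiently large $\Lambda=\Lambda(\Omega,\delta,\hat\delta)$.

If $(t,x)\in\partial'Q$, then (13) gives $|v(t,x)-v(s,x)|\le N|t-s|$ for all $s\in[0,T]$. At such a point, (14) and (15) yield
$$hw\le Ne^{-|t-\tau|/h}(|t-\tau|+h)+N\int_Jh^{-1}e^{-|t-s|/h}|t-s|\,ds\le Nh.$$
After increasing $\Lambda$, the maximum principle gives $\sigma\partial_tu=w\le\Lambda$ in $Q$. As $h\to0$, $u\to v$ boundedly and pointwise in $Q$, hence in distributions. Using both signs of $\sigma$, we obtain
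$$|\partial_tv|\le N.\tag{16}$$

### 4.3. The spatial derivatives

We need the classical local maximum principle (see [L, Chapter VII]) up to the terminal time. We include its short derivation from (ABP).

**Lemma 4.** *Let $z_0\in Q$, $r\le\operatorname{diam}\Omega$, and $\Pi_s=C_s(z_0)\cap\{t<T\}$. Suppose $w\in W^{1,2}_{2d+2}(\Pi_{2r})$, $\mathcal Mw\ge0$ on $\{w>0\}$, and $w\le0$ on $\bar\Pi_{2r}\cap\{t=T\}$. Then*
$$\sup_{\Pi_r}w\le Nr^{-d-2}\int_{\Pi_{2r}}w_+.$$

*Proof.* Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $C_r$, $\zeta=0$ on $\partial'C_{2r}$, and $|D\zeta|^2+|D^2\zeta|+|\partial_t\zeta|\le Nr^{-2}$. Put $m=4d+4$ and $Z=\zeta^mw_+^2$. Then $Z\in W^{1,2}_{d+1}(\Pi_{2r})$ and $Z=0$ on $\partial'\Pi_{2r}$.

Let $L$ be the operator (10) for $w$. On $\{Z>0\}$ we have $Lw\ge0$, so by the Cauchy–Schwarz inequality
$$
\begin{aligned}
\mathcal MZ\ge LZ&\ge2\zeta^ma_{ij}D_iwD_jw+4m\zeta^{m-1}w\,a_{ij}D_i\zeta D_jw+w^2L(\zeta^m)\\
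&\ge-Nr^{-2}\zeta^{m-2}w^2.
\end{aligned}
$$
Our choice of $m$ gives $(\zeta^{m-2}w_+^2)^{d+1}=Z^{d+1/2}w_+$. Hence (ABP) yields
$$(\sup Z)^{d+1}\le Nr^{-d-2}(\sup Z)^{d+1/2}\int_{\Pi_{2r}}w_+.$$
Since $Z^{1/2}=w_+$ on $\Pi_r$, the lemma follows. ∎

Fix $z_0=(t_0,x_0)\in Q$ and put $r=\rho(x_0)/5$. The balls below are centered at $x_0$. Choose $\eta\in C_0^\infty(B_{4r})$ with $0\le\eta\le1$, $\eta=1$ on $B_{3r}$, and $|D^2\eta|\le Nr^{-2}$.

**Step 1: an integral bound.** By (9), (13), (16), and $\mathcal Pv\le K$,
$$\Delta v+\kappa|D^2v|\le N.\tag{17}$$
Multiply by $\eta$, integrate by parts, and use (13). For almost every $t$ we get
$$\kappa\int_{B_{2r}}|D^2v|\,dx\le Nr^d-\int\eta\,\Delta g\,dx-\int(v-g)\Delta\eta\,dx\le Nr^{d-1}.\tag{18}$$

**Step 2: the resolvent.** The operator $(1-h^2\Delta)^{-1}$ on $\mathbb R^d$ is convolution with $G_h(x)=h^{-d}G(x/h)$, where
$$G(x)=\int_0^\infty e^{-s}(4\pi s)^{-d/2}e^{-|x|^2/(4s)}\,ds$$
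is a probability density with finite moments of all orders.

Extend $\eta v$ by zero. The function $\mathcal P(\eta v)$ is at most $K$ for $x\in B_{3r}$. It is bounded above everywhere, because $\mathcal Pv\le K$ and $v$ and $Dv$ are bounded. Since $\int_{|x|>r}G_h=O(h^3)$, Jensen's inequality gives
$$\mathcal P\big(G_h*(\eta v)\big)\le G_h*\mathcal P(\eta v)\le K+N'h^3\quad\text{in }(0,T)\times B_{2r}.$$
The constant $N'$ may depend on $v$ and $r$, but not on $h$. On this cylinder define
$$u=G_h*(\eta v)+N'h^3(T-t),\qquad w=(v-u)/h^2.$$
Then $\mathcal Pu\le K$, and $|u|\le N$ for small $h$. The resolvent equation gives
$$w=-\Delta u-N'h(T-t)\le-\Delta u.$$
By Lemma 3, $\mathcal Mw\ge0$ on $\{w>\Lambda\}$ for a sufficiently large $\Lambda=\Lambda(\Omega,\delta,\hat\delta)$.

**Step 3: conclusion.** Since $\Delta u=G_h*\Delta(\eta v)$, we have $w\to-\Delta v$ in $L_1((0,T)\times B_{2r})$ as $h\to0$. At $t=T$,
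$$w=-G_h*\Delta\big(\eta g(T,\cdot)\big)\to-\Delta g(T,\cdot)\quad\text{uniformly on }\bar B_{2r}.$$
After increasing $\Lambda$, we can therefore apply Lemma 4 to $w-\Lambda$ for all small $h$. Letting $h\to0$ and using (18), we get
$$-\Delta v\le\Lambda+Nr^{-d-2}\int_{\Pi_{2r}}|\Delta v|\le N/r\quad\text{in }\Pi_r.$$
By (17), $|D^2v|\le N/r$ in $\Pi_r$. These cylinders cover $Q$, and $\rho\le6r$ on each. Hence $\rho|D^2v|\le N$ in $Q$.

Finally, for almost every $t$, the elementary interpolation inequality on $B_r$ and (13) give
$$|D(v-g)(t,x_0)|\le Nr^{-1}\sup_{B_r}|v-g|+Nr\operatorname*{ess\,sup}_{B_r}|D^2(v-g)|\le N.$$
This completes the proof of (5). In particular, $v$ is Lipschitz on $\bar Q$ and belongs to $W^{1,2}_{\infty,\mathrm{loc}}(Q)$.

## 5. The Hölder estimate

By (8), $\mathcal M(\pm v)\ge-f$ with $f=|H[0]|$. So (7) is the classical global Hölder estimate for linear equations, which [DK] quotes at this point. We include the standard derivation, to confirm that the exponent is the same on both sides and that $N$ does not depend on $T$. By homogeneity, assume $\|f\|_{L_{d+1}(Q)}+\|g\|_{C^{\alpha/2,\alpha}(Q)}\le1$, with $\alpha$ from (KS).

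*The supremum.* Let $S=\sup|v|$. By (12), some multiple $\beta$ of $\beta_{r_0}$ satisfies $\mathcal M\beta\le-1$ and $0\le\beta\le\ell$, where $\ell=\ell(\Omega,\hat\delta)$. Fix $s\in[0,T)$. On $Q\cap\{s<t<s+2\ell\}$, apply (ABP) to
$$\pm v-1-S\,\frac{\beta+t-s}{2\ell}.$$
This gives $|v(s,\cdot)|\le N+S/2$. Hence $S\le N$.

*The boundary.* Fix $z_0\in\partial'Q$. Put $Q_r=\{z\in Q:|z-z_0|<r\}$ and $\omega(r)=\sup_{Q_r}|v-g(z_0)|$. For $r\le r_0$, let $\chi=r^{-2}(T-t)$ if $t_0=T$, and $\chi=\beta_r$ otherwise. Set
$$\Phi=r^{-2}|x-x_0|^2+r^{-4}(t-t_0)^2+N_3\chi.$$
For large $N_3=N_3(d,\hat\delta)$, we have $\Phi\ge0$ and $\mathcal M\Phi\le0$ in $Q_r$. Moreover, $\Phi\ge1$ on $\partial'Q_r\setminus\partial'Q$, and $\Phi\le N\theta$ on $Q_{\theta r}$ for $0<\theta<1$.

Since $\mathcal M(\pm(v-g(z_0)))\ge-f-N$, we can apply (ABP) in $Q_r$ to $\pm(v-g(z_0))-Nr^\alpha-\omega(r)\Phi$. As $\alpha\le d/(d+1)$, this gives
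$$\omega(\theta r)\le N\theta\,\omega(r)+Nr^\alpha.$$
Fix $\theta$ with $N\theta\le\theta^\alpha/2$ and iterate. Together with $S\le N$, this yields $\omega(r)\le Nr^\alpha$ for all $r>0$.

*Arbitrary points.* Let $z=(t,x)$ and $z'=(t',x')$ lie in $Q$, with $t\le t'$. Let $z_0\in\partial'Q$ be nearest to $z$, and put $R=|z-z_0|\le\operatorname{diam}\Omega$. If $|z-z'|\ge R/2$, then $|v(z)-v(z')|\le2\omega(4|z-z'|)$. Otherwise, apply (KS) to $v-g(z_0)$ in $C_R(z)\subset Q_{2R}$. In both cases,
$$|v(z)-v(z')|\le N|z-z'|^\alpha.$$
This proves (7) and completes the proof of the theorem. ∎
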